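\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\wD}{\widetilde{D}}
\newcommand{\wZ}{\widetilde{Z}}
\newcommand{\wE}{\widetilde{E}}

\begin{document}
\title{A mass term and the equivariant index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act by isometries on a closed Riemannian manifold, and let $D$ be an equivariant, transversally elliptic operator of first order. The Transverse Index Theorem of Prokhorenkov and Richardson computes the index multiplicities of $D$ by counting lattice points at the singular points of a suitable bundle map. We give a short proof. The Witten deformation of $D$ is coupled by a mass term to its linearization at the singular points, and an elementary inequality shows that the coupled operator has no kernel. No eigenvalues are computed or compared.
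\end{abstract}

\maketitle

\section{Introduction}

Our aim is to give a short, direct proof of the Transverse Index Theorem of I.~Prokhorenkov and K.~Richardson \cite[Theorem 4.2]{PR}. The proof consists of one inequality between $L^2$ norms and the solution of the Cauchy--Riemann equations on $\mathbb{C}^n$.

We first fix notation. Section \ref{content} describes the argument, and Section \ref{history} relates it to earlier work.

\subsection{Index multiplicities}

Let $G=T^m=\mathbb{R}^m/2\pi\mathbb{Z}^m$ act on the right, by isometries, on a closed Riemannian manifold $M$ of dimension $2n$. Let $E=E^+\oplus E^-$ be a graded, equivariant Hermitian bundle, on which $\theta\in G$ acts by $F_\theta:E_x\to E_{x\theta}$. Let $D$ be an odd, formally self-adjoint, equivariant differential operator of first order on $E$. We write $c$ for its symbol, so that $c(df)=[D,f]$, and we identify vectors with covectors by the metric. We assume that $D$ is \emph{transversally elliptic}: $c(\xi)$ is invertible for every nonzero $\xi$ orthogonal to the orbit through its base point.

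Throughout, we fix an irreducible representation $\rho(\theta)=e^{i\mathbf{b}\cdot\theta}$, with $\mathbf{b}\in\mathbb{Z}^m$. A section $u$ is of \emph{type $\rho$} if
\begin{equation}\label{type}
u(x\theta)=\rho(\theta)F_\theta u(x)\quad\text{for all }x\text{ and }\theta .
\end{equation}
A superscript $\rho$ on a space of sections denotes the subspace of type $\rho$. The multiplicity of $\rho$ in the equivariant index of $D$ is
\[
\ind^\rho(D)=\dim\ker D|_{\Gamma(M,E^+)^\rho}-\dim\ker D|_{\Gamma(M,E^-)^\rho}.
\]

\subsection{Content of the paper: a mass term in place of spectral asymptotics}\label{content}

Consider the Witten deformation $D_s=D+sZ$. Here $Z$ is a bundle map with finitely many singular points, near each of which it is Clifford multiplication by $i$ times a Killing field. Let $\wD_s=\wD+s\wZ$ be the linearization of $D_s$ on the tangent spaces at those points.

The proof in \cite{PR} extends Shubin's semiclassical localization theorem \cite{Shu} to transversally elliptic operators. It then finds the whole spectrum of a model oscillator by means of Laguerre polynomials, and compares the small eigenvalues of $\frac1sD_s^2$ with that spectrum. We replace these steps by the study of the single operator
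\begin{equation}\label{coupled}
P_s=\begin{pmatrix} D_s & s\chi\\ s\chi & -\wD_s\end{pmatrix},
\end{equation}
where $\chi$ is a fixed bump function at the singular points and the second summand has the opposite grading. The mass term $s\chi$ is bounded, so the index of $P_s$ is $\ind^\rho(D)-\ind^\rho(\wD_s)$. On the other hand, $Z^2+\chi^2$ and $\wZ^2+\chi^2$ are positive everywhere, and this forces $\ker P_s=0$ for large $s$.

Section \ref{localization} carries out this argument. Section \ref{model} finds the kernel of $\wD_s$, and the index formula follows in Section \ref{main} as Theorem \ref{TIT}. Our hypotheses are somewhat weaker than those of \cite{PR}, as the example in Section \ref{example} illustrates.

The analytic background is that needed to define the indices: essential self-adjointness, G\aa rding's inequality with elliptic regularity, Rellich's lemma, and stability of the Fredholm index. We use no rescaling, min-max principle, spectral gap estimate or $K$-theory. The eigenvalue asymptotics of \cite{PR} are of independent interest, and we neither use nor reprove them.

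\subsection{Historical comments}\label{history}

The deformation $D_s$ goes back to Witten \cite{Wit1}. Fixed point formulas for index multiplicities go back to Atiyah's method of pushing a symbol \cite[Lecture 6]{A}, which rests on the $K$-theory of transversally elliptic symbols. For Dirac operators, Braverman \cite{Bra} developed an analytic counterpart, and Loizides, Rodsphon and Song \cite{LRS} recast it in $KK$-theory. Other localization theorems for perturbed elliptic operators, such as those of Fukaya et al.\ \cite{FFMOYY} and Maridakis \cite{Mar}, count eigenvalues below a spectral gap.

The device of comparing two indices through a coupled operator is not new. Bunke \cite{Bun} proves the relative index theorem by reversing gradings and using an odd operator built from cutoff functions. Closest to \eqref{coupled} is the work of Aoki, Fukaya, Furuta, Matsuo, Onogi and Yamaguchi \cite{AFFMOY}, who compare a Dirac operator with its lattice approximation by showing that a combined block operator is invertible; see also \cite{FM}. We borrow this idea. Our contribution is to couple $D_s$ directly to its linearization with a mass of size $s$, for which the linearization error is absorbed by the inequality $2ab\le a^2+b^2$.

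The calculation in Section \ref{model} is the familiar description of the lowest Landau level, as used in \cite{Wit2} and \cite{MW}. The sections it produces are the zero modes found in \cite{PR}.

\section{Localization by a Mass Term}\label{localization}

Norms $\|\cdot\|$ are $L^2$ norms, $s$ is positive, and all constants are independent of $s$. We suppose that we are given $Z$ with the following properties.

\begin{enumerate}
\item $Z$ is a smooth, odd, self-adjoint, equivariant endomorphism of $E$, and the set $\Sigma$ where it is not invertible is finite.

\item $DZ+ZD$ is bounded on $\Gamma(M,E)^\rho$ in the $L^2$ norm.

\item At each $\bar x\in\Sigma$ the symbol satisfies $c(\xi)^2=-|\xi|^2$, and
\[
Z=ic(V)+O\big(d(x,\bar x)^2\big)\quad\text{near }\bar x .
\]
Here $V$ is the vector field induced by an element $\tau=\tau_{\bar x}$ of the Lie algebra $\mathbb{R}^m$, and $\bar x$ is an isolated zero of $V$.
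\end{enumerate}
Since $\Sigma$ is finite and invariant and $G$ is connected, each $\bar x\in\Sigma$ is a fixed point.

\begin{remark}\label{hypotheses}
In \cite[Section 3]{PR} it is assumed that (1) holds, that $DZ+ZD$ acts as a bundle map on sections of each type, and that near each $\bar x$ the operator $D$ is a Dirac operator and $Z=ic(V)$ exactly, with $\tau$ generating a dense subgroup. These assumptions imply (2) and (3). In particular, the zero of $V$ is isolated because $Z^2=|V|^2$ near $\bar x$.
\end{remark}

Let $X$ be the disjoint union of the spaces $T_{\bar x}M$ for $\bar x\in\Sigma$, with their linear $G$-actions. Let $\wE\to X$ be the trivial bundle with fiber $E_{\bar x}$ over $T_{\bar x}M$. The exponential map is equivariant, so in normal coordinates $V$ is the linear vector field induced by $\tau$. Its zero is isolated, so $|V(x)|\ge\kappa|x|$ on $X$ for some $\kappa>0$.

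In orthonormal coordinates on $T_{\bar x}M$, let $c_p$ be the value of $c(dx_p)$ at $\bar x$. These constant matrices are odd and skew-Hermitian, and they satisfy $c_pc_q+c_qc_p=-2\delta_{pq}$. The \emph{model operator} is the equivariant operator
\[
\wD_s=\wD+s\wZ,\qquad \wD=\sum_p c_p\partial_p,\qquad \wZ=i\sum_p V_pc_p .
\]
The Clifford relations give $\wZ^2=|V|^2$ and
\begin{equation}\label{square}
\wD_s^2=-\sum_p\partial_p^2+s\Big(-2i\partial_V+i\sum_{p,q}(\partial_pV_q)c_pc_q\Big)+s^2|V|^2 .
\end{equation}
Differentiating \eqref{type} in the direction $\tau$ shows that $\partial_V$ acts on sections of type $\rho$ as a constant matrix. Hence the coefficient of $s$ in \eqref{square} is bounded on such sections. By (2), the same is true of the coefficient of $s$ in $D_s^2$. Thus there is a constant $C$ such that
\begin{align}
\|D_su\|^2&\ge s^2\|Zu\|^2-Cs\|u\|^2, \label{lowerM}\\
\|\wD_sw\|^2&\ge\|\nabla w\|^2+s^2\|\wZ w\|^2-Cs\|w\|^2 \label{lowerX}
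\end{align}
for all $u\in\Gamma(M,E)^\rho$ and $w\in\Gamma_c(X,\wE)^\rho$. Here $\Gamma_c$ denotes smooth, compactly supported sections.

The following standard lemma is proved in the Appendix.

\begin{lemma}\label{standard}
The closures of $D$ on $\Gamma(M,E)^\rho$ and of $\wD_s$ on $\Gamma_c(X,\wE)^\rho$ are self-adjoint operators with compact resolvent, on $L^2(M,E)^\rho$ and $L^2(X,\wE)^\rho$ respectively. The kernel of the first consists of smooth sections.
\end{lemma}

If $P$ is an odd self-adjoint operator with compact resolvent on a graded Hilbert space $H^+\oplus H^-$, put
\[
\ind P=\dim(\ker P\cap H^+)-\dim(\ker P\cap H^-).
\]
This is the Fredholm index of $P:\operatorname{dom}P\cap H^+\to H^-$, where the domain has the graph norm. It does not change when a bounded, odd, self-adjoint operator is added to $P$, because such an operator is compact on the domain. The first operator in Lemma \ref{standard} has index $\ind^\rho(D)$. We write $\ind^\rho(\wD_s)$ for the index of the second.

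\begin{theorem}[Localization Theorem]\label{localizationTheorem}
For all sufficiently large $s$,
\[
\ind^\rho(D)=\ind^\rho(\wD_s).
\]
\end{theorem}

\begin{proof}
Use the exponential maps to identify small balls $\{|x|\le R\}$ in $X$ with disjoint neighborhoods of the points of $\Sigma$. Trivialize $E$ there by radial parallel transport for an invariant unitary connection that preserves the grading, and multiply sections by the square root of the Riemannian volume density. This identifies sections of $E$ and $\wE$ over the balls, and it preserves the grading, the $G$-action and the $L^2$ inner product.

The leading coefficients of $D$ and $\wD$ now agree at the origin, and $Z-\wZ=O(|x|^2)$. Since $|\wZ w|\ge\kappa|x||w|$, there is a constant $C_0>0$ such that, pointwise on the balls,
\[
|(D_s-\wD_s)w|\le C_0|x|\big(|\nabla w|+s|\wZ w|\big)+C_0|w| .
\]
Fix a smooth radial function $\chi$ with $0\le\chi\le1$ and $\chi(0)=1$, supported where $|x|<\min\{R,1/(4C_0)\}$. Multiplication by $\chi$ carries sections over $X$ to sections over $M$ and vice versa. These two maps are adjoint to each other, and they preserve type and grading. The operator
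\[
Q_sw=D_s(\chi w)-\chi\wD_sw=\chi(D_s-\wD_s)w+c(d\chi)w
\]
satisfies, for some constant $C_1$,
\begin{equation}\label{error}
|Q_sw|\le\tfrac14\chi\big(|\nabla w|+s|\wZ w|\big)+C_1|w| .
\end{equation}

Give $L^2(M,E)^\rho\oplus L^2(X,\wE)^\rho$ the grading that is reversed on the second summand. Then the operator $P_s$ in \eqref{coupled} differs from $D\oplus(-\wD_s)$ by a bounded, odd, self-adjoint operator. Therefore
\[
\ind P_s=\ind^\rho(D)-\ind^\rho(\wD_s),
\]
and it suffices to show that $\ker P_s=0$ for large $s$.

For $u\in\Gamma(M,E)^\rho$ and $w\in\Gamma_c(X,\wE)^\rho$, we have
\begin{align*}
\|P_s(u,w)\|^2&=\|D_su+s\chi w\|^2+\|s\chi u-\wD_sw\|^2\\
&=\|D_su\|^2+s^2\|\chi u\|^2+\|\wD_sw\|^2+s^2\|\chi w\|^2+2s\operatorname{Re}\langle u,Q_sw\rangle .
\end{align*}
By \eqref{error},
\begin{align*}
2s|\langle u,Q_sw\rangle|
&\le\tfrac12s\|\chi u\|\big(\|\nabla w\|+s\|\wZ w\|\big)+2C_1s\|u\|\|w\|\\
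&\le\tfrac12s^2\|\chi u\|^2+\tfrac14\|\nabla w\|^2+\tfrac14s^2\|\wZ w\|^2+C_1s\big(\|u\|^2+\|w\|^2\big).
\end{align*}
Combining this with \eqref{lowerM} and \eqref{lowerX}, we obtain
\begin{align*}
\|P_s(u,w)\|^2\ge{}&\tfrac12s^2\big(\|Zu\|^2+\|\chi u\|^2+\|\wZ w\|^2+\|\chi w\|^2\big)\\
&-(C+C_1)s\big(\|u\|^2+\|w\|^2\big).
\end{align*}
Now $\chi=1$ at the only points where $Z$ or $\wZ$ is singular, $M$ is compact, and $\wZ^2\ge\kappa^2|x|^2$. So there is $\delta>0$ with $Z^2+\chi^2\ge2\delta$ on $M$ and $\wZ^2+\chi^2\ge2\delta$ on $X$. Hence
\[
\|P_s(u,w)\|^2\ge s\,(\delta s-C-C_1)\big(\|u\|^2+\|w\|^2\big).
\]
The pairs $(u,w)$ considered form a core for $P_s$, so the inequality holds on the whole domain. Thus $\ker P_s=0$ when $s>(C+C_1)/\delta$.
\end{proof}

\section{Analysis of the Model Operator}\label{model}

Fix $\bar x\in\Sigma$. We describe the local data in the notation of \cite{PR}. Since $V$ vanishes only at the origin, $T_{\bar x}M$ is an orthogonal sum of $n$ planes rotated by $G$. Choose orthonormal coordinates $z_l=x_l+iy_l$ in which
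\[
z\theta=\big(e^{i\mathbf{k}_1\cdot\theta}z_1,\dots,e^{i\mathbf{k}_n\cdot\theta}z_n\big),\qquad\mathbf{k}_l\in\mathbb{Z}^m .
\]
The numbers $\kappa_l=\mathbf{k}_l\cdot\tau$ are nonzero. Interchanging $x_l$ and $y_l$ where necessary, we arrange that
\[
V=\sum_l\kappa_l\,(x_l\partial_{y_l}-y_l\partial_{x_l}),\qquad\kappa_l>0 .
\]

The operators $\gamma_l=ic(dx_l)c(dy_l)$ on $E_{\bar x}$ are even, self-adjoint involutions. They commute with each other. They also commute with every $F_\theta$, because $\theta$ acts on each plane by a rotation. So $E_{\bar x}$ has an orthonormal basis $e_1,\dots,e_r$ of homogeneous vectors with
\[
F_\theta e_j=e^{i\mathbf{a}_j\cdot\theta}e_j,\qquad\gamma_le_j=\varepsilon_{jl}e_j,
\]
where $\mathbf{a}_j\in\mathbb{Z}^m$ and $\varepsilon_{jl}=\pm1$. Put $\sign(j)=\pm1$ for $e_j\in E^\pm_{\bar x}$.

If $\varepsilon_{jh}=-1$ for all $h$, let
\[
\Lambda_j(\bar x)=\Big\{\mathbf{m}\in\mathbb{Z}^n\ \Big|\ m_h\le0\text{ for all }h,\ \ \sum_{h=1}^nm_h\mathbf{k}_h=\mathbf{a}_j+\mathbf{b}\Big\}.
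\]
Otherwise let $\Lambda_j(\bar x)$ be empty. This set is finite, since its elements satisfy $\sum_h|m_h|\kappa_h=-(\mathbf{a}_j+\mathbf{b})\cdot\tau$.

\begin{proposition}\label{kernel}
Let $g=\exp\big(-\frac s2\sum_l\kappa_l|z_l|^2\big)$. For every $s>0$, the sections
\[
g\,\bar z_1^{\,-m_1}\cdots\bar z_n^{\,-m_n}\,e_j,\qquad1\le j\le r,\quad\mathbf{m}\in\Lambda_j(\bar x),
\]
form a basis of the kernel of $\wD_s$ in $L^2(T_{\bar x}M,E_{\bar x})^\rho$.
\end{proposition}

\begin{proof}
Let $A_l=2\partial_{z_l}+s\kappa_l\bar z_l=2g\circ\partial_{z_l}\circ g^{-1}$. Its formal adjoint is $A_l^*=-2\partial_{\bar z_l}+s\kappa_lz_l$, and
\[
A_l^*A_l=-\partial_{x_l}^2-\partial_{y_l}^2-2is\kappa_l(x_l\partial_{y_l}-y_l\partial_{x_l})+s^2\kappa_l^2|z_l|^2-2s\kappa_l .
\]
In \eqref{square} we have $i\sum(\partial_pV_q)c_pc_q=2\sum\kappa_l\gamma_l$. Consequently $\wD_s^2=\sum_l\big(A_l^*A_l+2s\kappa_l(1+\gamma_l)\big)$, and so
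\[
\|\wD_sw\|^2=\sum_l\Big(\|A_lw\|^2+s\kappa_l\|(1+\gamma_l)w\|^2\Big).
\]
This identity passes from the core $\Gamma_c^\rho$ to the whole domain, with $A_lw$ taken in the sense of distributions.

Write an element of the domain as $w=g\sum_jf_je_j$. By the identity, $w$ is in the kernel exactly when two conditions hold for each $j$:
\begin{itemize}
\item $f_j=0$ unless $\varepsilon_{jl}=-1$ for all $l$;
\item $\partial_{z_l}f_j=0$ for all $l$, that is, $f_j$ is an entire function of $\bar z$.
\end{itemize}
Since $g$ is invariant, \eqref{type} says that $f_j(z\theta)=e^{i(\mathbf{a}_j+\mathbf{b})\cdot\theta}f_j(z)$. Under $z\mapsto z\theta$, the monomial $\prod_h\bar z_h^{\,-m_h}$ is multiplied by $e^{i\sum m_h\mathbf{k}_h\cdot\theta}$. Hence the Taylor series of $f_j$ contains only the finitely many monomials with $\mathbf{m}\in\Lambda_j(\bar x)$.

Conversely, the listed sections are linearly independent Schwartz functions of type $\rho$. They lie in the domain, as one sees by applying radial cutoffs, and they satisfy both conditions.
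\end{proof}

\section{Application to the Equivariant Index}\label{main}

\begin{theorem}[Transverse Index Theorem, {\cite[Theorem 4.2]{PR}}]\label{TIT}
Let $D$ be transversally elliptic, and let $Z$ satisfy (1)--(3). With the data of Section \ref{model} at each $\bar x\in\Sigma$, put
\[
k_j(\bar x)=\#\Big\{\mathbf{m}\in\mathbb{Z}^n\ \Big|\ m_h\le0\text{ for all }h,\ \ \sum_{h=1}^nm_h\mathbf{k}_h=\mathbf{a}_j+\mathbf{b}\Big\}
\]
if $\varepsilon_{jh}=-1$ for all $h$, and $k_j(\bar x)=0$ otherwise. Then
\[
\ind^\rho(D)=\sum_{\bar x\in\Sigma}\ \sum_{j=1}^r\sign(j)\,k_j(\bar x).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{kernel}, the right side equals $\ind^\rho(\wD_s)$ for every $s>0$. Take $s$ large and apply Theorem \ref{localizationTheorem}.
\end{proof}

\begin{remark}
By Remark \ref{hypotheses}, this contains the theorem of \cite{PR} in full. There the signs of the coordinates on $G$ are adjusted at each $\bar x$ to make the components of $\tau$ positive. Such a change acts in the same way on $\tau$, $\mathbf{k}_h$, $\mathbf{a}_j$ and $\mathbf{b}$, so it does not affect $k_j(\bar x)$.
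\end{remark}

\section{An Example}\label{example}

We revisit the operator of \cite[Section 6.3]{PR}. On the round unit sphere, with coordinates $(x,y,t)$ and $\zeta=x+iy$, let $\theta\in S^1$ act by $\zeta\mapsto e^{2i\theta}\zeta$. Let $E$ be trivial of rank two, with $e_1$ even of weight $a_1=-1$ and $e_2$ odd of weight $a_2=1$. In terms of the rotation fields $L_1=x\partial_t-t\partial_x$, $L_2=y\partial_t-t\partial_y$ and $L_3=x\partial_y-y\partial_x$, put
\[
D=\begin{pmatrix}0&-L_1+iL_2\\L_1+iL_2&0\end{pmatrix},\qquad
Z=\begin{pmatrix}0&\bar\zeta\\ \zeta&0\end{pmatrix}.
\]
Then $c(\xi)^2=-|\xi|^2+\xi(L_3)^2$. So $D$ is transversally elliptic, and the Clifford relations for the round metric hold only at the poles, which is all that (3) asks. The first order part of $DZ+ZD$ is $-2itL_3$, which gives (2). At the poles $t=\pm1$, condition (3) holds with $V=\pm L_3$.

Let $\rho(\theta)=e^{ib\theta}$. At the north pole we have $z_1=\zeta$, $\mathbf{k}_1=2$ and $\gamma_1=\operatorname{diag}(1,-1)$. Only $e_2$ contributes, through the equation $2m_1=1+b$ with $m_1\le0$. At the south pole we have $z_1=\bar\zeta$, $\mathbf{k}_1=-2$ and $\gamma_1=\operatorname{diag}(-1,1)$. Only $e_1$ contributes, through $-2m_1=-1+b$ with $m_1\le0$. Thus $\ind^\rho(D)$ is $1$ for odd $b>0$, $-1$ for odd $b<0$, and $0$ for even $b$. This agrees with the direct calculation of $\ker D$ in \cite{PR}.

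\section{Appendix}

\subsection{Proof of Lemma \ref{standard}}

\begin{proof}
We use Chernoff's theorem \cite{Che}: on a complete Riemannian manifold, a formally self-adjoint first order differential operator on a Hermitian bundle is essentially self-adjoint on $\Gamma_c$ if its symbol is bounded on unit covectors. Ellipticity is not required. The theorem applies to $D$ and to $\wD_s$. The orthogonal projection onto sections of type $\rho$ is an average over $G$, so it preserves $\Gamma_c$ and commutes with both operators. Their restrictions to type $\rho$ are therefore essentially self-adjoint. It remains to show that sets bounded in the graph norm are precompact in $L^2$, and that $\ker D$ is smooth.

On $M$, let $\mathcal{L}_1,\dots,\mathcal{L}_m$ be the Lie derivatives of sections along the coordinate directions of $G$. They are formally skew-adjoint, and $\mathcal{L}_pu=ib_pu$ if $u$ has type $\rho$. By transversal ellipticity, the operator $L=D^2-\sum_p\mathcal{L}_p^2$ has positive definite principal symbol. For $u\in\Gamma(M,E)^\rho$, G\aa rding's inequality gives
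\[
\|u\|_{H^1}^2\le C'\big(\langle Lu,u\rangle+\|u\|^2\big)=C'\big(\|Du\|^2+(|\mathbf{b}|^2+1)\|u\|^2\big),
\]
and Rellich's lemma gives precompactness. An element of the kernel solves the elliptic equation $Lu=|\mathbf{b}|^2u$, so it is smooth.

On $X$, for fixed $s$, inequality \eqref{lowerX} shows that the graph norm controls both $\|\nabla w\|$ and $\||x|w\|$. On a set bounded in the graph norm, the integrals $\int_{|x|>N}|w|^2$ therefore tend to zero uniformly as $N\to\infty$. Rellich's lemma on the balls $|x|\le N$ completes the proof.
\end{proof}

\end{document}
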